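\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A Short Proof of Exponential Lower Bounds for\\
Locally Decodable Codes for Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
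\maketitle

\begin{abstract}
An \emph{Insdel LDC} encodes $n$ bits into $m$ bits so that each message bit can be recovered with $q$ queries, even after a constant fraction of insertions and deletions. Blocki, Cheng, Grigorescu, Li, Zheng and Zhu (\emph{FOCS, 2021}) proved that $m=\exp(\Omega(n^{1/(2q-4)}))$ for each $q\ge3$. They obtained the exponent $1/(2q-3)$ when the encoder and decoder share a private key.

We give a short, elementary proof of both bounds, including their dependence on all parameters. It also improves both exponents to $1/(2\floor{\log_2 q})$. In particular, a code of polynomial length needs $\Omega(\log n)$ adaptive queries, or $n^{\Omega(1/\log\log n)}$ non-adaptive ones. A separate short argument covers $q=2$.

The proof gives each message bit its own copy of one random deletion pattern. A single induction couples the copies so that all $n$ decoders read from the same small set of codeword positions.
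\end{abstract}

\section{Introduction}

An error correcting code is \emph{locally decodable} if any one bit of the message can be recovered from a few symbols of a corrupted codeword~\cite{KT00}. When the errors are substitutions, two queries are enough for the Hadamard code, and three queries allow subexponential length~\cite{Efr12}. Insertions and deletions are harder to handle, because the decoder no longer knows which codeword position it is reading.

Ostrovsky and Paskin-Cherniavsky~\cite{OP15} introduced locally decodable codes for these errors, known as \emph{Insdel LDCs}. Their construction, and the later one of Block et al.~\cite{BBG20}, achieve polynomial length with polylogarithmically many adaptive queries. Blocki et al.~\cite{BCG21} proved the first lower bounds that separate Insdel LDCs from their Hamming counterparts. The purpose of this paper is to prove those bounds more simply. We work with the same definition, in which $\ED$ denotes the least number of insertions and deletions that turn one string into another.

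\begin{definition}[Insdel LDC]\label{def:ldc}
Let $m\ge2$, $\delta\in(0,1]$ and $\eps\in(0,\frac12]$. A map $C\colon\{0,1\}^n\to\{0,1\}^m$ is a \emph{$(q,\delta,\eps)$ insdel LDC} if some randomized algorithm $\Dec$, reading at most $q$ symbols of its input $y$, satisfies
\[
\Pr[\Dec(y,|y|,i)=x_i]\ge\tfrac12+\eps
\]
for all $x\in\{0,1\}^n$, all $i\in[n]$, and all $y$ with $\ED(C(x),y)\le2\delta m$. The decoder is \emph{non-adaptive} if it chooses its queries before reading $y$.\footnote{In~\cite{BCG21} it is only required that the law of the query set $Q$ not depend on $y$. This is equivalent. The probability of querying $Q$ and giving a particular output depends on $y$ only through $y_Q$, so one can sample $Q$ first and the output afterwards.}
\end{definition}

In the \emph{private-key setting}~\cite{OPS07}, the encoder and decoder share a random key that the channel does not see. For each message and each channel, the channel may produce a $y$ that violates the guarantee above, but only with some probability $\mu$ over the key. In~\cite{BCG21}, $\mu$ is negligible in $n$. We assume only that $\mu\le\eps/2$. (The bounds below are trivial unless $\eps\ge n^{-1/2}$, so this covers negligible $\mu$ for large $n$.) All logarithms written $\log$ are binary.

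\subsection{Our results}

\subsubsection{Lower bounds for 2-query Insdel LDCs}

For two queries, Blocki et al.\ show that $n=O_{\delta,\eps}(1)$ for linear and affine codes, and that $m=\exp(\Omega_{\delta,\eps}(n))$ for all codes~\cite[Theorems 1 and 2]{BCG21}. Both statements follow from the next one, which for codes without a key is a special case of a theorem of Gupta~\cite{Gup24}. We include a short proof so that this case is covered too.

\begin{restatable}{theorem}{thmTwo}\label{thm:two}
Every $(2,\delta,\eps)$ insdel LDC has $n=O_{\delta,\eps}(1)$, also in the private-key setting.
\end{restatable}

\subsubsection{Lower bounds for \texorpdfstring{$q\ge3$}{q>=3} query Insdel LDCs}

Our main result is the following inequality.

\begin{theorem}\label{thm:main}
Every non-adaptive $(q,\delta,\eps)$ insdel LDC $C\colon\{0,1\}^n\to\{0,1\}^m$ with $q\ge2$ satisfies
\begin{equation}\label{eq:main}
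\eps^2n\le\left(\frac{8\ceil{\log m}}{\delta}\right)^{2\floor{\log q}}.
\end{equation}
In the private-key setting the same holds with $\eps/2$ in place of $\eps$. Hence, in both settings,
\[
m=\exp\Big(\Omega\big(\delta\,(\eps^2n)^{1/(2\floor{\log q})}\big)\Big).
\]
\end{theorem}

The main theorem of Blocki et al.\ is an immediate consequence.

\begin{corollary}[{\cite[Theorem 3]{BCG21}}]\label{cor:original}
A non-adaptive $(q,\delta,\eps)$ insdel LDC with $q\ge3$ has length
\[
m=\exp\left(\Omega\left(\frac{\delta}{\ln^2(q/\eps)}\cdot(\eps^3n)^{1/p}\right)\right),
\]
where $p=2q-4$ for adversarial channels and $p=2q-3$ in the private-key setting. In particular, $m=\exp(\Omega_{\delta,\eps}(\sqrt n))$ for $q=3$ and adversarial channels.
\end{corollary}

Indeed, $2\floor{\log q}\le2q-4$ for $q\ge3$, so the exponent in~\eqref{eq:main} may be raised to either value of $p$. It remains to note that $\eps^3\le\eps^2$ and $\ln(q/\eps)\ge1$.

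\paragraph{Lower bounds for adaptive decoders}
As in~\cite{BCG21}, a reduction of Katz and Trevisan~\cite{KT00} extends the bound to adaptive decoders.

\begin{corollary}\label{cor:adaptive}
The following hold for $(q,\delta,\eps)$ insdel LDCs, with or without a private key.
\begin{itemize}
\item If $q\ge3$, then $m=\exp(\Omega(\delta(\eps^2n)^{1/(2q-4)}))$, even for an adaptive decoder.
\item If $\delta,\eps$ are constants and $m=n^{O(1)}$, then $q\ge(\frac12-o(1))\log n$. For a non-adaptive decoder, $q\ge n^{\Omega(1/\log\log n)}$.
\end{itemize}
\end{corollary}

The first item contains~\cite[Corollary 1]{BCG21}. The second improves the bound $q=\Omega(\log n/\log\log n)$ of~\cite[Corollary 2]{BCG21}. It also shows that the parameters of~\cite{OP15,BBG20} cannot be reached without adaptivity.

\subsubsection{Implications for Insdel LCCs}

A locally \emph{correctable} code (LCC) recovers codeword symbols in place of message bits. By~\cite[Theorem 4]{BCG21}, a $(q,\delta,\eps)$ insdel LCC with $k$ message bits yields a $(q,\delta,\eps)$ insdel LDC of the same length with $\Omega(k/\log(1/\delta))$ message bits. So our bounds for codes without a key transfer to insdel LCCs. None of our proofs uses this reduction.

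\subsubsection{A stronger version of the lower bounds}

We only need the decoder to succeed on average against one fixed channel. Say that a decoder has \emph{advantage $\eps$} against a distribution $\cD$ of errors if it outputs $x_i$ with probability at least $\frac12+\eps$. Here the probability is over uniform $x$ and $i$, the errors, the decoder's coins, and the key if there is one. The next theorem strengthens~\cite[Theorem 5]{BCG21}.

\begin{restatable}{theorem}{thmAverage}\label{thm:average}
There is a distribution $\cD$ of errors, depending only on $m$ and $\delta$, that always makes at most $2\delta m$ insertions and deletions and has the following property. If a code with $n$ message bits and length $m$ has a non-adaptive $q$-query decoder, $q\ge2$, with advantage $\eps$ against $\cD$, then~\eqref{eq:main} holds.
\end{restatable}

\subsection{Overview of techniques}

\paragraph{Prior strategies}
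Blocki et al.\ count the $q$-tuples of codeword positions that help to predict a given message bit. To show that there are many, they delete symbols at random rates in blocks of every dyadic size. They then bound the joint distribution of the $q-1$ distances between the positions read, using concentration and conditional anti-concentration of compound binomial variables, and sort the tuples into boxes. This gives the exponent $2q-3$. A second distribution, built from the decoder, and a second count give $2q-4$. Gupta~\cite{Gup24} also uses deletions at several scales, and adds a regularity argument showing that only boundedly many scales matter for a given code.

\paragraph{One small set for all message bits}
We count positions in place of tuples. The probability of decoding $x_i$ depends only on the law of the errors. We may therefore give each $i$ its own copy of the errors and correlate the copies in any way. We do this so that all $n$ decoders read from one set $S$ of $(\log m/\delta)^{O(\log q)}$ codeword positions. The bits in $S$ then predict the message bits with average advantage $\eps$, which forces $|S|\ge2\eps^2n$.

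\paragraph{The error distribution}
From~\cite{BCG21} we keep two ideas: delete a random prefix, and divide the remaining budget equally among the dyadic scales. We spend the budget in bursts. Between the two halves of each dyadic interval of length $2^{\ell+1}$ in the received word, we delete a uniformly random number of symbols less than $w_\ell\approx\delta2^\ell/\log m$. The total is always within the budget.

\paragraph{The coupling}
Take two queries in opposite halves of such an interval. The burst between them makes their distance in the codeword uniform modulo $w_\ell$. Hence we can force this distance into one random residue class, shared by all decoders, without changing the law of any copy. The distance is $O(2^\ell)$, so only $O(\log m/\delta)$ values remain at each of the $\log m$ scales. With more queries we recurse, holding the half with more queries still and moving the other half. A query lies in the moving half at most $\floor{\log q}$ times, and each time costs a factor $O(\log^2m/\delta)$. No tail bound or anti-concentration estimate is needed.

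\subsection{Open questions}

\paragraph{Better lower bounds}
Gupta~\cite{Gup24} conjectures that non-adaptive decoders need $\Omega(n)$ queries at every length. Corollary~\ref{cor:adaptive} is a step in this direction for polynomial length. Can it be improved to $n^{\Omega(1)}$?

\paragraph{Larger alphabets}
Over an alphabet $\Sigma$, our proof gives~\eqref{eq:main} with an extra factor $\log|\Sigma|$ on the right, since only Lemma~\ref{lem:entropy} changes. The reduction for adaptive decoders, however, loses a factor $|\Sigma|^q$ in the advantage. We do not know how much of this loss is necessary.

\subsection{Further discussion of related work}

Gupta~\cite{Gup24} proved that, without a key, $n$ is bounded in terms of $q,\delta,\eps$ alone. For fixed parameters in that setting, this is stronger than any bound on the length, and we do not reprove it for $q\ge3$. Gupta's deletion process is tailored to the code, and the theorem is stated with an unspecified constant. Our subject is the explicit tradeoff of~\cite{BCG21}, which also covers growing $q$ and private keys.

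Several of our tools are borrowed. Coupling shifted uniform variables through a common residue is the multishift coupling of Wilson~\cite{Wil00}. Charging only the smaller half is the heavy-path idea of Sleator and Tarjan~\cite{ST83}, and the resulting recurrence is of the kind that bounds universal trees for parity games~\cite{JL17,CDF19}. For two queries we use the shift-and-stretch errors from the overview of~\cite{Gup24}, which adapt those of~\cite{BCG21}, with smoother densities. The passage from a Fourier series to half-planes in that proof follows an idea of Barron~\cite{Bar93}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up notation and two standard lemmas. Section~\ref{sec:two} treats two queries, and nothing later depends on it. The main result is proved in Sections~\ref{sec:error} and~\ref{sec:lb}.

\section{Notation and Preliminary Lemmas}\label{sec:prelim}

Message bits are indexed by $[n]=\{1,\dots,n\}$, and codeword positions by $[0,m)=\{0,\dots,m-1\}$. We pad codewords by setting $C(x)_j=0$ for $j\ge m$. For sets of integers, $A+B=\{a+b:a\in A,\ b\in B\}$.

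A \emph{pattern} is a strictly increasing map $\phi\colon[0,m)\to\Z$ with $0\le\phi(j)-j\le\delta m$ for all $j$. It turns $C(x)$ into the $m$-bit word $y$ given by $y_j=C(x)_{\phi(j)}$. This deletes at most $\delta m$ symbols and appends equally many zeros, so $\ED(C(x),y)\le2\delta m$. A decoder that queries a set $Q$ of positions of $y$ sees the restriction $C(x)_{\phi(Q)}$.

The next two lemmas go back to Katz and Trevisan~\cite{KT00}.

\begin{lemma}\label{lem:reduce}
Let $\cD$ be a fixed distribution over patterns.
\begin{enumerate}
\item[(a)] A $(q,\delta,\eps)$ insdel LDC has advantage $\eps$ against $\cD$, or $\eps/2$ in the private-key setting.
\item[(b)] An adaptive $q$-query decoder with advantage $\eps$ gives a non-adaptive one with advantage $2^{-q}\eps$.
\item[(c)] A non-adaptive $q$-query decoder with advantage $\eps$ gives a map $C\colon\{0,1\}^n\to\{0,1\}^m$, sets $Q_1,\dots,Q_n\subseteq[0,m)$ of size at most $q$, and Boolean functions $D_1,\dots,D_n$ such that
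\begin{equation}\label{eq:det}
\frac1n\sum_{i=1}^n\ \Pr_{x,\ \phi\sim\cD}\big[D_i(C(x)_{\phi(Q_i)})=x_i\big]\ge\frac12+\eps.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), average the guarantee of Definition~\ref{def:ldc}, losing at most $\mu\le\eps/2$ if there is a key. For (b), assume that exactly $q$ queries are made. Run the decoder on $q$ uniformly guessed answers, and then query the positions it asked for. All guesses are right with probability $2^{-q}$, whatever the word and the coins. Keep the output in that case, and otherwise output a random bit. For (c), fix the key and the coins so that the success probability is at least its average.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $F\colon\{0,1\}^n\to\{0,1\}^N$, and let $G_1,\dots,G_n$ be Boolean functions such that $\Pr_{x,i}[G_i(F(x))=x_i]\ge\frac12+\eps$. Then $N\ge2\eps^2n$.
\end{lemma}

\begin{proof}
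Let $p_i=\Pr_x[G_i(F(x))=x_i]$, and let $\cH$ be the binary entropy function. By subadditivity of entropy, Fano's inequality and concavity,
\[
n-N\le H(x\mid F(x))\le\sum_iH(x_i\mid F(x))\le\sum_i\cH(p_i)\le n\cH(\tfrac12+\eps)\le n(1-2\eps^2).\qedhere
\]
\end{proof}

\section{Bounds for 2-query Insdel LDCs}\label{sec:two}

\paragraph{Description of the error distribution}
Let $\theta,\theta'$ be independent, each the sum of two independent uniform reals between $0$ and $\delta/4$. Put $u=\theta m$ and $\lambda=1+\theta'$. Then $\phi(j)=\floor{u+\lambda j}$ is a pattern.

\medskip
Under these errors, a correlation between two received symbols is a bounded mixture of half-plane indicators, as a function of the two positions. By a half-plane we mean any set $\{(k,l)\in\R^2:ak+bl\ge\tau\}$, allowing $a=b=0$.

\begin{lemma}\label{lem:halfplane}
There is a constant $B=B(\delta)$ such that, for all measurable $f,g\colon\R\to\{-1,1\}$ of period $2m$, all points $(k_i,l_i)$ and all reals $c_i$, $i\in[n]$,
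\[
\Big|\sum_ic_i\,\E\big[f(u+\lambda k_i)\,g(u+\lambda l_i)\big]\Big|
\le B\max_{\text{\rm half-planes }P}\Big|\sum_{i:\,(k_i,l_i)\in P}c_i\Big|.
\]
\end{lemma}

\begin{proof}
Write $e(s)=\exp(2\pi\sqrt{-1}\,s)$, and put
\[
\chi(s)=\E\,e(\theta s)=\Big(\int_0^1e(\delta sv/4)\,dv\Big)^2,\qquad\kappa(s)=\E\,e(\lambda s)=e(s)\chi(s).
\]
The integral and its derivative in $s$ are $O_\delta(1/(1+|s|))$, so $\chi$, $\kappa$ and $\kappa'$ are $O_\delta(1/(1+s^2))$. Thus $A=\sum_{h\in\Z}|\chi(h/2)|$ and $V=\int_\R|\kappa'|$ are finite and depend only on $\delta$. Expanding $f$ and $g$ in Fourier series gives
\[
\E\big[f(u+\lambda k)\,g(u+\lambda l)\big]
=\sum_{a,b\in\Z}\hat f(a)\,\hat g(b)\,\chi\Big(\frac{a+b}2\Big)\,\kappa\Big(\frac{ak+bl}{2m}\Big).
\]
Cauchy--Schwarz and Parseval, applied for each value of $a+b$, show that
\[
\sum_{a,b}\Big|\hat f(a)\,\hat g(b)\,\chi\Big(\frac{a+b}2\Big)\Big|\le A\|f\|_2\|g\|_2=A.
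\]
This also justifies the expansion. It holds for trigonometric polynomials, and both sides are continuous bilinear forms on $L^2$, the left one because $u$ has a bounded density and bounded range. Finally, substitute $\kappa(s)=\int_\R\kappa'(\tau)\mathbf 1[s\ge\tau]\,d\tau$ and sum over $i$ with weights $c_i$. The lemma follows with $B=AV$.
\end{proof}

\thmTwo*

\begin{proof}
By Lemma~\ref{lem:reduce}, inequality~\eqref{eq:det} holds with $\eps/8$ in place of $\eps$. We may assume that $n\ge2$ and that each $Q_i$ is a pair $\{k_i,l_i\}$. Let $z_x\colon\R\to\{-1,1\}$ have period $2m$, with $z_x(t)=(-1)^{C(x)_{\floor t}}$ for $0\le t<2m$. Written as a sign, the output of $D_i$ is
\[
\sum_{\alpha,\beta\in\{0,1\}}\gamma_{i,\alpha,\beta}\;z_x(u+\lambda k_i)^\alpha\,z_x(u+\lambda l_i)^\beta,
\]
where the $\gamma_{i,\alpha,\beta}$ are the Fourier coefficients of $(-1)^{D_i}$ and have absolute value at most $1$. Multiply by $(-1)^{x_i}$, sum over $i$, take expectations, and apply Lemma~\ref{lem:halfplane} for each $x,\alpha,\beta$. We get
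\[
\frac{\eps n}4\le B\sum_{\alpha,\beta}\E_x\max_P\Big|\sum_{i:\,(k_i,l_i)\in P}\gamma_{i,\alpha,\beta}(-1)^{x_i}\Big|.
\]
Half-planes cut out only $O(n^2)$ different subsets of $n$ points. For each subset, Hoeffding's inequality says that the inner sum exceeds $t$ in absolute value with probability at most $2\exp(-t^2/(2n))$. By a union bound, each expected maximum is $O(\sqrt{n\log n})$. Hence $n/\log n=O_\delta(\eps^{-2})$.
\end{proof}

\section{An Error Distribution for Any Number of Queries}\label{sec:error}

Set
\[
L=\ceil{\log m},\qquad\eta=\frac{\delta}{2L},\qquad w_s=\ceil{\eta2^s},\qquad W=\ceil{\delta m/2},\qquad K=\ceil{8/\eta}.
\]
A \emph{walk of level $\ell$} is a random map $\psi\colon[0,2^\ell)\to\Z$ whose steps $\psi(j)-\psi(j-1)$, $0<j<2^\ell$, are independent and distributed as follows. If $2^s$ is the largest power of two dividing $j$, then step $j$ is uniform on $\{1,\dots,w_s\}$. There is no condition on $\psi(0)$, which may depend on the steps.

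\paragraph{Description of the error distribution $\cD$}
Take a walk $\phi$ of level $L$ for which $\phi(0)$ is uniform on $[0,W)$ and independent of the steps. Restrict it to $[0,m)$.

\begin{proposition}\label{prop:budget}
Any two values of a walk of level $\ell\le L$ differ by less than $2^{\ell+1}$. The walk $\phi$ above takes values in $[0,3m)$, and its restriction to $[0,m)$ is always a pattern.
\end{proposition}

\begin{proof}
For each $s<\ell$, exactly $2^{\ell-1-s}$ steps use $w_s$, and each of them exceeds $1$ by at most $\eta2^s$. The total excess is therefore at most $\eta\ell2^{\ell-1}\le\delta2^\ell/4$, which gives the first claim. Since $2^L<2m$ and $\phi(0)<\delta m/2$, it also gives $0\le\phi(j)-j\le\delta m$ for all $j<2^L$. The other claims follow.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:coupling}
For each $0\le\ell\le L$ there are jointly distributed walks $\psi_Q$ of level $\ell$, one for each $Q\subseteq[0,2^\ell)$, for which the following always hold.
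\begin{itemize}
\item Every $\psi_Q$ has $0$ in its range.
\item For every integer $r\ge0$, the set $S_r=\bigcup_{|Q|<2^{r+1}}\psi_Q(Q)$ has at most $(1+K\ell)^r$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
For $\ell=0$, put $\psi_Q(0)=0$. To pass from $\ell$ to $\ell+1\le L$, take two independent copies $\psi',\psi''$ of the whole family for level $\ell$, with sets $S'_r,S''_r$. Take also an independent uniform residue $\rho$ modulo $w_\ell$.

Given $Q\subseteq[0,2^{\ell+1})$, call the half of this interval that has more points of $Q$ \emph{heavy}, and the other half \emph{light}. In a tie, the left half is heavy. Identify each half with $[0,2^\ell)$ by translation, and let $Q'$ and $Q''$ be the parts of $Q$ in the heavy and the light half. Define
\[
\psi_Q=\begin{cases}\psi'_{Q'}&\text{on the heavy half,}\\[2pt] \psi''_{Q''}+d&\text{on the light half,}\end{cases}
\]
where $d$ is the unique integer with $d\equiv\rho\pmod{w_\ell}$ that puts the middle step $\psi_Q(2^\ell)-\psi_Q(2^\ell-1)$ in $\{1,\dots,w_\ell\}$.

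The steps inside the two halves are independent. They have the required laws, because $j$ and $2^\ell+j$ are divisible by the same powers of two when $0<j<2^\ell$. Given $\psi'$ and $\psi''$, the map from $\rho$ to the middle step is a bijection. So the middle step is uniform and independent of the others, and $\psi_Q$ is a walk of level $\ell+1$.

The range of $\psi_Q$ contains $0$, from the heavy half, and $d$, from the light half. By Proposition~\ref{prop:budget}, $d$ lies in
\[
\Delta=\{a\in\Z:\ a\equiv\rho\ (\mathrm{mod}\ w_\ell),\ |a|<2^{\ell+2}\}.
\]
This set does not depend on $Q$, and $|\Delta|\le\ceil{2^{\ell+3}/w_\ell}\le K$. If $|Q|<2^{r+1}$, then $|Q'|<2^{r+1}$ and $|Q''|<2^r$. For $r=0$ this means that $Q''$ is empty, so $S_0\subseteq S'_0$. For $r\ge1$ it gives
\[
S_r\subseteq S'_r\cup(S''_{r-1}+\Delta),
\]
and so $|S_r|\le(1+K\ell)^r+K(1+K\ell)^{r-1}\le(1+K(\ell+1))^r$.
\end{proof}

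\section{Lower Bounds for Insdel LDCs With or Without a Private Key}\label{sec:lb}

\thmAverage*

\begin{proof}
Take $\cD$ from Section~\ref{sec:error}, which respects the error budget by Proposition~\ref{prop:budget}. Take $C$, $Q_i$ and $D_i$ from Lemma~\ref{lem:reduce}(c). Let $r=\floor{\log q}\ge1$, so that $|Q_i|<2^{r+1}$.

Sample the family of Lemma~\ref{lem:coupling} at level $L$, and an independent uniform residue $\sigma$ modulo $W$. Put $\phi_i=\psi_{Q_i}+t_i$, where $t_i$ is the unique integer with $t_i\equiv\sigma\pmod W$ and $\phi_i(0)\in[0,W)$. Given the family, $\phi_i(0)$ is uniform. Hence each $\phi_i$, restricted to $[0,m)$, has law $\cD$.

Since $0$ is in the range of $\psi_{Q_i}$, the shift $t_i$ is in the range of $\phi_i$, and so $t_i\in[0,3m)$. The set $T=\{t_1,\dots,t_n\}$ therefore has at most $\ceil{3m/W}\le7/\delta$ elements. Let $S=\bigcup_i\phi_i(Q_i)$. Then $S\subseteq S_r+T$, and since $K\le17L/\delta$, we always have
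\[
|S|\le\frac7\delta\,(1+KL)^r\le\frac7\delta\left(\frac{18L^2}\delta\right)^r\le2\left(\frac{8L}\delta\right)^{2r}.
\]

The $i$-th term of~\eqref{eq:det} does not change when $\phi$ is replaced by $\phi_i$. By averaging, we can fix an outcome of $(\phi_1,\dots,\phi_n)$ for which
\[
\Pr_{x,i}\big[D_i(C(x)_{\phi_i(Q_i)})=x_i\big]\ge\tfrac12+\eps.
\]
Now $S$ is a fixed set, and each prediction is a function of $F(x)=C(x)_S$. Lemma~\ref{lem:entropy} gives $2\eps^2n\le|S|$, which proves~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:average} with Lemma~\ref{lem:reduce}(a). To solve for $m$, use $\log m\ge L/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adaptive}]
We may assume $q\ge2$, and we halve $\eps$ if there is a key. For an adaptive decoder, Lemma~\ref{lem:reduce} and Theorem~\ref{thm:average} give
\[
\eps^2n\le4^q\,(8L/\delta)^{2\floor{\log q}}.
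\]
When $q\ge3$ we have $4^q\le8^{2q-4}$, so the right side is at most $(64L/\delta)^{2q-4}$. This proves the first item. Under the hypotheses of the second item, taking logarithms gives $\log n\le2q+O(\log q\cdot\log\log n)$, and so $q\ge(\frac12-o(1))\log n$. For a non-adaptive decoder the term $2q$ is absent, and so $\log q=\Omega(\log n/\log\log n)$.
\end{proof}

\end{document}
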